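\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{Matrix Polynomials with Prescribed Spectral Data and\\
Four Lists of Minimal Indices over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
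In \cite{BDMR}, Baraga\~na, Dopico, Marcaida, and Roca determine when there is a polynomial or rational matrix over an algebraically closed field with prescribed spectral data and prescribed minimal indices for all four fundamental subspaces. Their main condition is a majorization, which is no longer sufficient over $\bR$. We solve the problem over \emph{every} field. The criterion pairs the minimal indices of the column space with those of the row space, allows degree to be transferred between comparable pairs, and requires the result to be the vector of diagonal degrees of a triangular form of the spectral data. The same criterion decides which vector bundles on the projective line are Hecke modifications of one another, for modifications of any type at points of any degree. We also show that the realization problem is NP-complete over every field that is not algebraically closed.
\end{abstract}

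{\small
\noindent{\bf Key words.} matrix polynomials, rational matrices, minimal indices, inverse problem, arbitrary field, majorization, triangular form.

\smallskip
\noindent{\bf AMS subject classification.} 15A21, 15A29, 15A54, 14H60.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.intro}

Matrix polynomials with prescribed degree, elementary divisors, and left and right minimal indices were constructed over infinite fields in \cite{DDV}, and over all fields in \cite{ABMR}. In that problem the index sum theorem is essentially the only obstruction. A singular matrix polynomial, however, has four fundamental subspaces, and its column space and row space have minimal indices too. The problem of prescribing all four lists together with the spectral data was solved in \cite{BDMR} for algebraically closed fields. The answer is a majorization that extends Rosenbrock's theorem \cite{Rosenbrock}. Unlike Rosenbrock's condition, it is not sufficient over other fields, so the problem was left open for $\bR$, for $\mathbb{Q}$, and for finite fields.

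This paper gives necessary and sufficient conditions over an arbitrary field. Suppose the grade is $g$, and the minimal indices of the column and row spaces are $k_1,\dots,k_r$ and $\ell_1,\dots,\ell_r$. Match the $k$'s with the $\ell$'s in any way, and give each pair $(k,\ell)$ a budget of $g-k-\ell$ units of degree. A pair may pass units to any pair that is componentwise no larger. Apart from two classical sum conditions, a realization exists exactly when some matching and some transfers produce the diagonal degrees of a triangular form of the spectral data. Those diagonal degrees are described by one majorization for each degree of irreducible divisor. The search in this criterion cannot be replaced by a polynomial-time test unless $\mathrm{P}=\mathrm{NP}$, even for real matrices whose only irreducible divisor is $\la^2+1$.

The method comes from the work of Anguas, Dopico, Hollister, and Mackey \cite{ADHM} on quasi-triangular forms, which builds on \cite{TTZ} and has antecedents in \cite{Sa}. They un-diagonalize a Smith form by moving irreducible factors between adjacent diagonal entries. They record the factors of each degree in a separate counting vector, and they remove excess degree above the diagonal by a sweep of divisions. We use all three devices. In \cite{ADHM} every entry has the same target degree, whereas here the target depends on both the row and the column. We handle this by triangularizing with respect to an arbitrary flag of rational subspaces, and by determining the degrees that such a flag can have.

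Our central theorem can also be read as a description of the exact sequences $0\to\mathcal{E}'\to\mathcal{E}\to\mathcal{T}\to0$ on the projective line in which $\mathcal{E}',\mathcal{E}$ are vector bundles and $\mathcal{T}$ is a torsion sheaf. Over finite fields these sequences are the edges of the graphs of Hecke operators studied in \cite{Lorscheid,Alvarenga}. Their number can be computed recursively in a Hall algebra \cite{BK,Alvarenga}, and our theorem says when it is nonzero. The idea of carrying a flag from one bundle to the other is familiar in that subject, where it shows that Hecke operators act on Eisenstein series \cite{Harder,Kapranov}. No counting is used below.

Section~\ref{sec.pre} fixes notation and recalls the background. Section~\ref{sec.bounds} proves the central result, a realization theorem for nonsingular matrices with degree bounds depending on the row and the column. Section~\ref{sec.indices} deduces the solution of the problem for polynomial matrices, Theorem~\ref{thm.main}, and for rational matrices, Corollary~\ref{cor.rational}. Section~\ref{sec.field} identifies cases in which the criterion simplifies, and proves the NP-completeness theorem.

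%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec.pre}

Throughout, $\bF$ is an arbitrary field, $\bN$ contains zero, and ``decreasing'' and ``increasing'' are meant in the weak sense. For $a\in\bZ^r$ we write $\Lambda^a:=\diag(\la^{a_1},\dots,\la^{a_r})$.

A \emph{place} $p$ is either a monic irreducible polynomial in $\bF[\la]$ or the symbol $\infty$, which has degree $1$. Let $\ord_p$ be the corresponding valuation of $\bF(\la)$ and $O_p$ its valuation ring. Thus $O_\infty$ is the ring of proper rational functions. Put $\pi_p=p$ for finite $p$, and $\pi_\infty=1/\la$. A rational matrix of rank $r$ is equivalent over $O_p$ to $\diag(\pi_p^{\mu_1},\dots,\pi_p^{\mu_r})\oplus0$ for unique integers $\mu_1\ge\dots\ge\mu_r$, its \emph{orders} at $p$. The orders do not change when the matrix is multiplied on the left by a matrix that is left invertible over $O_p$, or on the right by one that is right invertible over $O_p$.

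A matrix polynomial $P$ has \emph{grade} $g$ if $\deg P\le g$. Its \emph{partial multiplicities} at a finite place are its orders there. At $\infty$ they are the orders of $\la^{-g}P$, so $\deg P=g$ exactly when the smallest of them is zero.

\begin{definition}[Spectral data]
\emph{Spectral data} of length $r$ is a family $\mu=(\mu_p)$ of decreasing vectors in $\bN^r$, indexed by the places, with only finitely many nonzero members. We put
\[
  \rho_e:=\sum_{\deg p=e}\mu_p\quad(e\ge1),\qquad \delta:=\sum_e e\,\rho_e .
\]
\end{definition}

\noindent
The $\rho_e$ are the factor-counting vectors of \cite{ADHM}, with $\infty$ included among the places of degree one.

For $u,v\in\bZ^r$, we write $u\prec v$ if for each $t$ the sum of the $t$ largest entries of $u$ is at most the corresponding sum for $v$, with equality for $t=r$. We use these standard facts \cite{MOA}. Majorization is preserved by concatenating vectors, and $u\prec v$ implies $\sum f(u_i)\le\sum f(v_i)$ for convex $f$. If $u\prec v$ and $u'\prec v'$ with $v,v'$ decreasing, then $u+u'\prec v+v'$. Finally, a \emph{compression} subtracts $1$ from an entry and adds $1$ to a strictly smaller entry. \emph{Muirhead's theorem} states that $u\prec v$ if and only if $u$ is obtained from $v$ by permutations and compressions.

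A \emph{minimal basis} of a subspace of $\bF(\la)^m$ is a polynomial basis with the least possible sum of degrees. Its degrees are the \emph{minimal indices} of the subspace.

\begin{theorem}[Forney \cite{Forney}]\label{thm.forney}
The columns of an $m\times r$ matrix polynomial $K$ form a minimal basis with degrees $k=(k_1,\dots,k_r)$ if and only if $K$ is left invertible over $O_p$ for every finite $p$, and $K\Lambda^{-k}$ is proper and left invertible over $O_\infty$. In that case $K$ has a polynomial left inverse. The minimal indices of a subspace and those of its annihilator have the same sum.
\end{theorem}

To treat all places at once, we use vector bundles on the projective line in the following elementary form. A \emph{bundle} of rank $r$ is an $r$-dimensional $\bF(\la)$-space $V$ with a free $O_p$-submodule $L_p$ of rank $r$ for each place $p$, such that some basis of $V$ is a basis of all but finitely many $L_p$. A \emph{morphism} is a linear map that sends each $L_p$ into the corresponding module of the target. A subspace $W\subseteq V$ defines a subbundle, with modules $W\cap L_p$, and a quotient bundle, whose modules are the images of the $L_p$ in $V/W$. If $L_p=B_pO_p^r$ in the coordinates of a fixed basis of $V$, the \emph{degree} of the bundle is
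\[
  -\sum_p \deg p\cdot\ord_p\det B_p .
\]
It does not depend on the bases, and it is the sum of the degrees of any subbundle and the corresponding quotient.

For $a\in\bZ^r$, let $\cO(a)$ be the bundle with $V=\bF(\la)^r$, $L_p=O_p^r$ for finite $p$, and $L_\infty=\Lambda^aO_\infty^r$. Its degree is $a_1+\dots+a_r$.

\begin{theorem}[Splitting theorem; see \cite{HM}]\label{thm.split}
Over any field, every bundle is isomorphic to $\cO(a)$ for a unique decreasing integer vector $a$.
\end{theorem}

\begin{definition}[Degree bounds]
Let $a,b\in\bZ^r$. An $r\times r$ matrix polynomial $E$ is \emph{$(a,b)$-bounded} if $\deg E_{ij}\le b_i-a_j$ for all $i,j$, where a negative bound means that $E_{ij}=0$. If $E$ is also nonsingular, its \emph{spectral data} consists of the orders of $E$ at the finite places and the orders of $\Lambda^{-b}E\Lambda^a$ at $\infty$.
\end{definition}

\noindent
The $(a,b)$-bounded matrices are exactly the morphisms $\cO(a)\to\cO(b)$. The vector $\mu_p$ lists the orders of the matrix of such a morphism in any bases of the two modules at $p$.

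%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization of spectral data under degree bounds}\label{sec.bounds}

The criterion compares two sets of integer vectors. The first depends only on the spectral data, and the second only on the degree bounds.

\begin{definition}[Diagonal degree vectors]\label{def.D}
For spectral data $\mu$, let
\[
  \cD(\mu):=\Bigl\{\,\sum_e e\,v_e \;:\; v_e\in\bZ^r,\ v_e\prec\rho_e\ \text{ for all } e\,\Bigr\}.
\]
\end{definition}

\begin{definition}[Reachable vectors]\label{def.R}
Let $a,b\in\bZ^r$. A \emph{pairing} is a rearrangement $y$ of $a$. It defines formal intervals $I_i=[y_i,b_i]$ with \emph{lengths} $c_i=b_i-y_i$. We say that $I_j$ is \emph{nested} in $I_i$ if $y_i\le y_j$ and $b_j\le b_i$. A \emph{transfer} is a family of numbers $\tau_{ij}\in\bN$, $i\ne j$, with $\tau_{ij}=0$ unless $I_j$ is nested in $I_i$. It produces the vector $d$ with
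\begin{equation}\label{eq.transfer}
  d_i=c_i+\sum_{j\ne i}(\tau_{ij}-\tau_{ji}).
\end{equation}
The set of all vectors produced by all pairings and transfers is denoted by $\cR(a,b)$.
\end{definition}

\noindent
Thus an interval may hand over units of length to any interval that contains it. Nesting always refers to the original intervals. When $\tau_{ij}>0$, we say that $i$ \emph{gains} and $j$ \emph{loses}.

\begin{theorem}[Realization with Degree Bounds]\label{thm.bounds}
Let $\bF$ be any field, let $a,b\in\bZ^r$ be decreasing, and let $\mu$ be spectral data of length $r$. There is a nonsingular $(a,b)$-bounded matrix polynomial over $\bF$ with spectral data $\mu$ if and only if
\begin{equation}\label{eq.criterion}
  \cR(a,b)\cap\cD(\mu)\neq\emptyset .
\end{equation}
\end{theorem}

The proof has three parts. We first show that $\cD(\mu)$ is the set of diagonal degree vectors that arise by un-diagonalizing the Smith forms at all places. Next we show that a bundle with a flag of decreasing degrees $b$ must be $\cO(b)$. These two facts reduce the problem to finding a flag in $\cO(a)$ with degrees $b-d$ for some $d\in\cD(\mu)$. The last part describes the degrees of all flags in $\cO(a)$, and is the source of the pairings and transfers.

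\begin{example}\label{ex.start}
Let $\bF=\bR$, $a=(4,2,0)$, and $b=(9,6,3)$. The degree bounds are
\[
  \begin{bmatrix}5&7&9\\2&4&6\\-1&1&3\end{bmatrix}.
\]
Let $p=\la^2+1$, let $\mu_p=\sigma$ be one of the seven partitions of $6$ into at most three parts, and let all other members of $\mu$ be zero. Then $\cD(\mu)=\{2v:v\prec\sigma\}$. Over $\bC$ the polynomial $p$ splits, and $\cD(\mu)$ becomes the larger set $\{v:v\prec2\sigma\}$. We return to this data in Examples~\ref{ex.middle} and~\ref{ex.end}.
\end{example}

\subsection{Un-diagonalizing the local Smith forms}

The next lemma is a local form of a theorem of Marques de S\'a \cite{Sa}. The proof is that of the Unimodular Transfer Lemma in \cite{ADHM}.

\begin{lemma}[Diagonals of triangular forms]\label{lem.local}
Let $p$ be a place, let $\mu_p\in\bN^r$ be decreasing, and let $v\in\bZ^r$. There is an upper triangular matrix $T$ over $O_p$ with orders $\mu_p$ and with $\ord_pT_{ii}=v_i$ for all $i$ if and only if $v\prec\mu_p$.
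\end{lemma}

\begin{proof}
A product of $t$ diagonal entries of $T$ is a $t\times t$ minor. Hence the sum of any $t$ entries of $v$ is at least the sum of the $t$ smallest entries of $\mu_p$, with equality for $t=r$. This says that $v\prec\mu_p$.

For the converse, begin with the Smith form. Consider a $2\times2$ diagonal block in adjacent positions of a nonsingular upper triangular matrix over $O_p$. Let $u,u'$ be the valuations of its diagonal entries, and let $\gamma$ be the least valuation of its entries. Whenever $s+s'=u+u'$ and $s,s'\ge\gamma$, the block is equivalent over $O_p$ to
\[
  \begin{bmatrix}\pi_p^{s}&\pi_p^{\gamma}\\0&\pi_p^{s'}\end{bmatrix},
\]
because both matrices have orders $(u+u'-\gamma,\gamma)$. Applying this equivalence to the two rows and columns of the full matrix preserves triangularity and all other diagonal entries. Since $\gamma\le\min(u,u')$, we can interchange or compress any two adjacent diagonal valuations. Muirhead's theorem now gives every $v\prec\mu_p$.
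\end{proof}

\begin{lemma}[Merging places of equal degree]\label{lem.merge}
The set $\cD(\mu)$ consists of the vectors $\sum_p\deg p\cdot v_p$ with $v_p\in\bZ^r$ and $v_p\prec\mu_p$ for all $p$.
\end{lemma}

\begin{proof}
Fix $e$, and let $S$ be the set of sums $\sum_{\deg p=e}v_p$ with $v_p\prec\mu_p$. Every element of $S$ is majorized by $\rho_e$. The set $S$ contains $\rho_e$ and is closed under permutations. It is also closed under compressions: if entry $i$ of a sum exceeds entry $j$, then the same holds in some summand, and we can compress that summand. By Muirhead's theorem, $S=\{v\in\bZ^r:v\prec\rho_e\}$.
\end{proof}

\subsection{Flags and the removal of off-diagonal entries}

A \emph{flag} in a bundle is a chain of subspaces $0=V_0\subset V_1\subset\dots\subset V_r=V$ with $\dim V_i=i$. Its \emph{degree vector} lists the degrees of the rank one bundles $V_i/V_{i-1}$. A basis is \emph{adapted} to the flag if its first $i$ vectors span $V_i$ for every $i$. Each $L_p$ has an adapted basis, because $O_p$ is a principal ideal domain.

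The following is the usual vanishing of extensions on the projective line. We prove it by the sweep through superdiagonals used in \cite{ADHM}.

\begin{lemma}[Flags of decreasing degree]\label{lem.sweep}
If a bundle has a flag whose degree vector $b$ is decreasing, then the bundle is isomorphic to $\cO(b)$.
\end{lemma}

\begin{proof}
Choose an adapted basis of the free $\bF[\la]$-module $\bigcap_{p\ne\infty}L_p$. In these coordinates $L_p=O_p^r$ for finite $p$, and $L_\infty=TO_\infty^r$, where $T$ is upper triangular with $T_{ii}=\la^{b_i}$. We are free to apply row operations over $\bF[\la]$ and column operations over $O_\infty$ to $T$.

For $i<j$, write $T_{ij}=(q+h)\la^{b_j}$ with $q$ polynomial and $h$ proper. Subtract $q$ times row $j$ from row $i$. Then subtract $h\la^{b_j-b_i}$ times column $i$ from column $j$; this multiplier is proper because $b_j\le b_i$. The $(i,j)$ entry becomes zero, and every other entry that changes lies on a higher superdiagonal. Clearing the superdiagonals in increasing order turns $T$ into $\Lambda^b$.
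\end{proof}

\subsection{The degree vectors of flags}

We need a normalization of transfers. Suppose that the pairs $(i,j)$ on which $\tau_{ij}$ may be positive come from a transitive relation. If $\tau_{ij}>0$ and $\tau_{jl}>0$, decrease both by $1$, and increase $\tau_{il}$ by $1$ if $i\ne l$. This preserves all the sums in \eqref{eq.transfer} and decreases $\sum\tau_{ij}$. After finitely many steps \emph{no index both gains and loses}. We then call the transfer \emph{reduced}.

Over a finite field, the next lemma can be read off from the formula for the constant term of an Eisenstein series \cite{Harder}. The proof below is direct and works over any field.

\begin{lemma}[Flag Lemma]\label{lem.flag}
Let $a,x\in\bZ^r$. The bundle $\cO(a)$ has a flag with degree vector $x$ if and only if there are a rearrangement $y$ of $a$ and numbers $\tau_{ij}\in\bN$, for $i<j$, such that $\tau_{ij}=0$ unless $y_i\le y_j$, and
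\begin{equation}\label{eq.flag}
  x_i=y_i-\sum_{j>i}\tau_{ij}+\sum_{j<i}\tau_{ji}\qquad(1\le i\le r).
\end{equation}
\end{lemma}

\begin{proof}
Both directions use induction on $r$, and are trivial for $r=1$.

\smallskip\noindent
$(\Rightarrow)$ Assume that $a$ is decreasing. We prove the slightly stronger statement that \eqref{eq.flag} holds with $y_i=a_{w(i)}$ for a permutation $w$, and with $\tau_{ij}=0$ unless $w(i)>w(j)$.

Let $A_t=\cO(a_1,\dots,a_t)$ be the subbundle spanned by the first $t$ coordinates, and let $s$ be the least index with $V_1\subseteq A_s$. By Theorem~\ref{thm.split}, $A_s/V_1\cong\cO(a'_1,\dots,a'_{s-1})$ with $a'_1\ge\dots\ge a'_{s-1}$. For $t<s$, the morphism $A_t\to A_s/V_1$ is injective. If $a'_t<a_t$, the degree bounds would make rows $t,\dots,s-1$ of its matrix zero, leaving rank less than $t$. Hence
\[
  a'_t\ge a_t\quad(t<s),\qquad\text{and}\qquad x_1=a_s-\sum_{t<s}(a'_t-a_t),
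\]
where the equality follows from additivity of degree. Put $a'_t=a_{t+1}$ for $s\le t<r$. Then $a'$ is decreasing and $\cO(a)/V_1\cong\cO(a')$.

The quotient has a flag with degree vector $(x_2,\dots,x_r)$. Induction gives a bijection $w':\{2,\dots,r\}\to\{1,\dots,r-1\}$ and numbers $\tau_{ij}$ for $2\le i<j$. Set $w(1)=s$. For $i\ge2$, set $w(i)=w'(i)$ if $w'(i)<s$ and $w(i)=w'(i)+1$ otherwise, and define
\[
  \tau_{1i}:=a'_{w'(i)}-a_{w(i)} .
\]
This number is nonnegative, and it is zero unless $w(i)<w(1)$. On $\{2,\dots,r\}$ the values of $w$ and $w'$ are in the same relative order. So the support condition holds, and \eqref{eq.flag} follows from the formula for $x_1$ and the inductive formulas for $x_2,\dots,x_r$.

\smallskip\noindent
$(\Leftarrow)$ The relation ``$i<j$ and $y_i\le y_j$'' is transitive, so we may assume that $\tau$ is reduced. Since $\cO(a)\cong\cO(y)$, we work with $\cO(y)$. Put $y'_j=y_j+\tau_{1j}$ for $j\ge2$. List the indices $j$ with $\tau_{1j}>0$ as $j_1,\dots,j_s$, in such a way that, with $j_0=1$,
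\[
  y_{j_0}\le y_{j_1}\le\dots\le y_{j_s}.
\]
Define an $(r-1)\times r$ matrix $\Phi$, with rows indexed by $2,\dots,r$, as follows. For $1\le t\le s$, row $j_t$ has $1$ in column $j_{t-1}$ and $\la^{\tau_{1j_t}}$ in column $j_t$. Every other row $j$ has $1$ in column $j$. All remaining entries are zero. The ordering of the $j_t$ makes $\Phi$ a morphism $\cO(y)\to\cO(y')$.

Deleting column $j_s$ from $\Phi$ leaves a matrix of determinant $\pm1$. So does deleting column $1$ from $\Lambda^{-y'}\Phi\Lambda^{y}$. Thus $\Phi$ is surjective at every place. With $V_1:=\ker\Phi$ we get $\cO(y)/V_1\cong\cO(y')$, and $V_1$ has degree $y_1-\sum_j\tau_{1j}=x_1$.

If $2\le i<j$ and $\tau_{ij}>0$, then $\tau_{1i}=0$ because $\tau$ is reduced. Hence $y'_i=y_i\le y_j\le y'_j$. By induction, $\cO(y')$ has a flag with degree vector $(x_2,\dots,x_r)$. Its inverse image, together with $V_1$, is the required flag.
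\end{proof}

\subsection{Assembling the realization}

\begin{proof}[Proof of Theorem~\ref{thm.bounds}]
$(\Rightarrow)$ Use the given matrix to identify the spaces underlying $\cO(a)$ and $\cO(b)$. Their modules then satisfy $L_p\subseteq L'_p$. Take the coordinate flag of $\cO(b)$, which has degree vector $b$, and let $x$ be the degree vector of the same flag in $\cO(a)$.

In adapted bases, the inclusion $L_p\subseteq L'_p$ has an upper triangular matrix with orders $\mu_p$. By Lemma~\ref{lem.local}, its vector $v_p$ of diagonal valuations satisfies $v_p\prec\mu_p$. Comparing the degrees of $V_i/V_{i-1}$ in the two bundles gives
\[
  d:=b-x=\sum_p\deg p\cdot v_p ,
\]
which lies in $\cD(\mu)$ by Lemma~\ref{lem.merge}. Apply Lemma~\ref{lem.flag} to $x$. If $\tau_{ij}>0$, then $y_i\le y_j$, and also $b_j\le b_i$ since $i<j$. So $I_j$ is nested in $I_i$. Subtracting \eqref{eq.flag} from $b_i$ gives \eqref{eq.transfer}, and hence $d\in\cR(a,b)$.

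\smallskip\noindent
$(\Leftarrow)$ Let $d\in\cD(\mu)$ be produced by a pairing $y$ and a reduced transfer $\tau$. The construction has four steps.
\begin{itemize}
\item Renumber the intervals so that $b$ is decreasing. Break ties by increasing $y$, and break any remaining ties by putting the indices that gain first. This leaves the vector $b$ unchanged and permutes $d$, which therefore stays in $\cD(\mu)$. Now $\tau_{ij}>0$ implies $i<j$ and $y_i\le y_j$.

\item By Lemma~\ref{lem.flag}, the bundle $\cO(a)$ has a flag with degree vector $b-d$.

\item By Lemma~\ref{lem.merge}, write $d=\sum_p\deg p\cdot v_p$ with $v_p\prec\mu_p$. By Lemma~\ref{lem.local}, choose upper triangular matrices $T_p$ over $O_p$ with orders $\mu_p$ and diagonal valuations $v_p$, taking $T_p=I$ when $\mu_p=0$. Let the columns of $B_p$ be an adapted basis of the module $L_p$ of $\cO(a)$, and put
\[
  L'_p:=B_pT_p^{-1}O_p^r\supseteq L_p .
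\]
The modules $L'_p$ define a new bundle, in which the flag has degree vector $(b-d)+d=b$.

\item By Lemma~\ref{lem.sweep}, the new bundle is isomorphic to $\cO(b)$.
\end{itemize}
Composing the inclusion with this isomorphism gives a nonsingular morphism $\cO(a)\to\cO(b)$. At each place $p$ its matrix in suitable bases is $T_p$, so its spectral data is $\mu$.
\end{proof}

\begin{remark}\label{rem.nonneg}
A pairing that produces a vector $d\in\cD(\mu)$ has no interval of negative length. Indeed, $d\ge0$, and we may take the transfer to be reduced. If $c_i<0$, then $i$ must gain from some $j$. But then $c_j\le c_i<0$ and $j$ does not gain, so $d_j<0$.
\end{remark}

\begin{example}\label{ex.middle}
For the data of Example~\ref{ex.start}, four pairings have nonnegative lengths. Three of them contain $[4,9]$ or $[0,3]$. These two intervals have odd length and are not nested with the others in either direction, so those pairings produce no vector with even entries. The fourth pairing has the intervals
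\[
  [0,9],\qquad[4,6],\qquad[2,3],
\]
and the first of these contains the other two. The nonnegative vectors with even entries that it produces are $(10,2,0)$ and $(12,0,0)$. So a real realization exists exactly for $\sigma=(5,1,0)$ and $\sigma=(6,0,0)$. For instance,
\[
  E=\begin{bmatrix}\la^3p&0&p^2(p^3-\la^6)\\ p&p^2&0\\0&1&\la^3\end{bmatrix}
\]
satisfies the degree bounds and has Smith form $\diag(1,p,p^5)$. Over $\bC$, the vector $b-a=(5,4,3)$ lies in $\cD(\mu)$ for every $\sigma$ except $(2,2,2)$. Four of the seven partitions are therefore realizable over $\bC$ but not over $\bR$, although the degree bounds do not force a block triangular shape.
\end{example}

\begin{remark}\label{rem.hecke}
A torsion sheaf $\mathcal T$ on the projective line whose stalks need at most $r$ generators is determined by spectral data $\mu$ of length $r$. Condition \eqref{eq.criterion} thus characterizes the existence of an exact sequence $0\to\cO(a)\to\cO(b)\to\mathcal T\to0$. In particular, it gives the edges of the graph of every unramified Hecke operator for $\mathrm{GL}_r$ on the projective line over a finite field. The answer depends on the field and on $\mathcal T$ only through the vectors $\rho_e$.
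\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Including the minimal indices in a realization}\label{sec.indices}

We now pass from nonsingular matrices with degree bounds to matrices of any size and rank. As in \cite{BDMR}, the link is a factorization through minimal bases of the column and row spaces.

\subsection{Dual minimal bases}

The following result is due to De Ter\'an, Dopico, Mackey, and Van Dooren \cite{zigzag}. It also follows quickly from the Flag Lemma.

\begin{lemma}\label{lem.dual}
Let $1\le r\le m$, $k\in\bN^r$, and $\eta\in\bN^{m-r}$, with $\sum k_i=\sum\eta_i$. Then there is a subspace of $\bF(\la)^m$ with minimal indices $k$ whose annihilator has minimal indices $\eta$.
\end{lemma}

\begin{proof}
Order $k$ increasingly and $\eta$ decreasingly, and let $x=(-k,\eta)$. The partial sums of $x$ are nonpositive and its total is zero. Apply Lemma~\ref{lem.flag} with $a=y=0$, with $\tau_{i,i+1}=-(x_1+\dots+x_i)$, and with all other $\tau_{ij}$ equal to zero. This gives a flag in $\cO(0,\dots,0)$ with degree vector $x$. By Lemma~\ref{lem.sweep}, the subbundle $V_r$ is isomorphic to $\cO(-k)$, and the quotient by it is isomorphic to $\cO(\eta)$. At every place, the inclusion is left invertible and the quotient map is right invertible. By Theorem~\ref{thm.forney}, the columns of the first matrix and the rows of the second are minimal bases with degrees $k$ and $\eta$.
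\end{proof}

\subsection{Polynomial matrices}

\begin{theorem}[Realization with Four Lists of Minimal Indices]\label{thm.main}
Let $\bF$ be any field, let $1\le r\le\min(m,n)$, and let $g\in\bZ$. Let $\mu$ be spectral data of length $r$, and let $k,\ell\in\bN^r$, $\eta\in\bN^{m-r}$, and $\varepsilon\in\bN^{n-r}$. There is an $m\times n$ matrix polynomial over $\bF$ of grade $g$ and rank $r$, with partial multiplicities $\mu_p$ at every place $p$, whose column space, row space, left null space, and right null space have minimal indices $k$, $\ell$, $\eta$, and $\varepsilon$, respectively, if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(a)] $\sum\eta_i=\sum k_i$ and $\sum\varepsilon_i=\sum\ell_i$.
\item[\rm(b)] There are a rearrangement $\ell'$ of $\ell$, integer vectors $v_e\prec\rho_e$, and numbers $\tau_{ij}\in\bN$ that vanish unless $k_i\le k_j$ and $\ell'_i\le\ell'_j$, such that
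\[
  g-k_i-\ell'_i+\sum_{j\ne i}(\tau_{ij}-\tau_{ji})=\sum_e e\,(v_e)_i\qquad(1\le i\le r).
\]
\end{enumerate}
The realization has degree exactly $g$ if and only if the last entry of $\mu_\infty$ is zero.
\end{theorem}

\begin{proof}
Order $k$ increasingly and $\ell$ decreasingly, and put
\begin{equation}\label{eq.ab}
  a_i:=\ell_i,\qquad b_i:=g-k_i .
\end{equation}
Then (b) is condition \eqref{eq.criterion}.

Suppose that the columns of an $m\times r$ matrix $K$ form a minimal basis with degrees $k$, and that the rows of an $r\times n$ matrix $L$ form a minimal basis with degrees $\ell$. For a nonsingular $r\times r$ matrix polynomial $E$, let $P=KEL$. By Theorem~\ref{thm.forney}, $P$ and $E$ have the same orders at every finite place. Moreover,
\[
  \la^{-g}P=(K\Lambda^{-k})\,(\Lambda^{-b}E\Lambda^{a})\,(\Lambda^{-\ell}L),
\]
and the outer factors are left and right invertible over $O_\infty$, respectively. So $\la^{-g}P$ and $\Lambda^{-b}E\Lambda^a$ have the same orders at $\infty$. Consequently $P$ has grade $g$ and partial multiplicities $\mu$ if and only if $E$ is $(a,b)$-bounded with spectral data $\mu$.

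If a realization $P$ exists, then (a) holds by Theorem~\ref{thm.forney}. Take minimal bases $K$ and $L$ of its column and row spaces. Then $P=KEL$ for a nonsingular rational matrix $E$, and $E$ is polynomial because $K$ and $L$ have polynomial one-sided inverses. Theorem~\ref{thm.bounds} gives (b).

Conversely, by (a) and Lemma~\ref{lem.dual}, we can choose $K$ with left minimal indices $\eta$ and $L$ with right minimal indices $\varepsilon$. By (b) and Theorem~\ref{thm.bounds}, we can choose $E$. The product $P=KEL$ has the column space and left null space of $K$, and the row space and right null space of $L$. It is therefore a realization. The last assertion was noted in Section~\ref{sec.pre}.
\end{proof}

\noindent
Adding the $r$ equations in (b) and using (a) recovers the index sum theorem.

\begin{example}\label{ex.end}
Consider $4\times4$ matrix polynomials of degree $9$ and rank $3$ with
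\[
  k=(0,3,6),\qquad\ell=(4,2,0),\qquad\eta=(9),\qquad\varepsilon=(6),
\]
whose only irreducible divisor is $p=\la^2+1$, and which have no eigenvalue at $\infty$. Formula \eqref{eq.ab} gives the bounds of Example~\ref{ex.start}. Six Smith forms occur over $\bC$. Over $\bR$ the only possibilities are $\diag(1,p,p^5,0)$ and $\diag(1,1,p^6,0)$.
\end{example}

\subsection{Rational matrices}

The orders of a rational matrix at the finite places encode its Smith--McMillan form, and its orders at $\infty$ encode its poles and zeros at infinity. The definitions of $\rho_e$ and $\cD(\mu)$ make sense when the $\mu_p$ have negative entries.

\begin{corollary}[Rational realization]\label{cor.rational}
Let $\bF,m,n,r,k,\ell,\eta,\varepsilon$ be as in Theorem~\ref{thm.main}. Let $\mu_p\in\bZ^r$ be decreasing vectors, all but finitely many equal to zero. There is an $m\times n$ rational matrix of rank $r$ with orders $\mu_p$ at every place $p$, and with these four lists of minimal indices, if and only if {\rm(a)} and {\rm(b)} hold with $g=0$.
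\end{corollary}

\begin{proof}
Let $\nu_p$ be the last entry of $\mu_p$, and put
\[
  \varphi=\prod_{p\ne\infty}p^{\nu_p},\qquad g'=-\sum_p\nu_p\deg p,\qquad\mu'_p=\mu_p-\nu_p(1,\dots,1).
\]
A rational matrix $R$ has orders $\mu$ if and only if $R/\varphi$ is a matrix polynomial of grade $g'$ with partial multiplicities $\mu'$. The two matrices have the same four subspaces. Since $\cD(\mu')=\cD(\mu)+g'(1,\dots,1)$, condition (b) for $g'$ and $\mu'$ is equivalent to (b) for $0$ and $\mu$. Now apply Theorem~\ref{thm.main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{More on the role of the field}\label{sec.field}

In this section $a$ and $b$ are decreasing, and we call $(a,b,\mu)$ \emph{realizable} when \eqref{eq.criterion} holds. By \eqref{eq.ab}, each statement translates into one about minimal indices.

\subsection{When the criterion simplifies}

The field matters only in the range between two majorizations.

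\begin{corollary}\label{cor.major}
Let $c^-=(b_i-a_i)_{i=1}^r$ and $c^+=(b_i-a_{r+1-i})_{i=1}^r$.
\begin{enumerate}
\item[\rm(i)] If $(a,b,\mu)$ is realizable, then $c^-\prec\delta$.
\item[\rm(ii)] If $c^-\prec\delta$ and $\rho_e=0$ for all $e\ge2$, then $(a,b,\mu)$ is realizable.
\item[\rm(iii)] If $c^+\prec\delta$, then $(a,b,\mu)$ is realizable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $d\in\cD(\mu)$ be produced from the lengths $c$ by a reduced transfer. Order the indices by decreasing length, putting those that gain first among ties. Every unit then moves to an earlier index, so the partial sums of $d$ are at least those of $c$. Hence $c\prec d\prec\delta$. If $i<j$ and $y_i<y_j$, exchanging $y_i$ and $y_j$ replaces $c_i,c_j$ by two numbers that lie between them and have the same sum. Sorting $y$ by such exchanges gives $c^-\prec c$.

(ii) Here $\cD(\mu)=\{v:v\prec\delta\}$, and $c^-\in\cR(a,b)$.

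(iii) Take $y$ increasing. Then $I_{i+1}$ is nested in $I_i$, and $c^+$ is decreasing. The transfer $\tau_{i,i+1}=\sum_{j\le i}(\delta_j-c^+_j)\ge0$ produces $\delta\in\cD(\mu)$.
\end{proof}

\noindent
Parts (i) and (ii) recover the condition of \cite{BDMR}. If $a$ or $b$ is constant, then $c^-$ and $c^+$ are rearrangements of each other. In that case one majorization decides the question over every field, as in Rosenbrock's theorem. This includes all matrices of full row rank or full column rank.

The criterion also simplifies when every eigenvalue has geometric multiplicity one. Cut $\{1,\dots,r\}$ after each index $i$ with $b_{i+1}<a_i$. Call the resulting blocks $J_1,\dots,J_s$, and put $n_t=\sum_{i\in J_t}(b_i-a_i)$.

\begin{corollary}\label{cor.cyclic}
Suppose that each $\mu_p$ has at most one nonzero entry. Form the multiset of places in which $p$ occurs $(\mu_p)_1$ times. Then $(a,b,\mu)$ is realizable if and only if $b_i\ge a_i$ for all $i$, and this multiset can be divided into $s$ groups of total degrees $n_1,\dots,n_s$.
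\end{corollary}

\begin{proof}
The set $\cD(\mu)$ consists of the degree vectors of all divisions of the multiset into $r$ possibly empty groups.

Suppose that the data is realizable. Then $b_i\ge a_i$ by Corollary~\ref{cor.major}(i). By Remark~\ref{rem.nonneg}, the pairing respects the blocks, and intervals from different blocks are disjoint. So the sum of $d$ over $J_t$ is $n_t$, which gives the required division.

Conversely, in a block $\{u,\dots,v\}$, pair $b_u$ with $a_v$, and pair $b_{i+1}$ with $a_i$ for $u\le i<v$. The latter intervals have nonnegative lengths and are nested in the first. Transfer all of their length to it. The resulting vector has one entry $n_t$ in each block and zeros elsewhere, so it belongs to $\cD(\mu)$.
\end{proof}

\noindent
Over $\bR$, suppose that the total degree of the multiset is $\sum n_t$. The division then exists exactly when the number of odd $n_t$ is at most the number of real and infinite eigenvalues, counted with multiplicity.

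\subsection{Hardness over fields that are not algebraically closed}

One might hope that the real case is always decided by a short list of majorization and parity conditions. The last theorem rules out any such list that can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. The input consists of the integers in Theorem~\ref{thm.main}, including the degrees of the places and the vectors $\mu_p$, written in binary.

\begin{theorem}[Complexity of Realization]\label{thm.np}
Fix a field $\bF$. If $\bF$ is algebraically closed, the existence of the matrix polynomial in Theorem~\ref{thm.main} can be decided in polynomial time. Otherwise the problem is NP-complete. It remains so if $\mu$ is supported on one fixed irreducible polynomial $p$ of degree $e\ge2$.
\end{theorem}

\begin{proof}
The first statement follows from Corollary~\ref{cor.major}. Over any field, a pairing, a reduced transfer, and the vectors $v_e$ form a certificate. It has polynomial size, since $\tau_{ij}\le c_j$ for a reduced transfer that produces a nonnegative vector.

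For hardness, we use the following problem. Given $\omega_1,\dots,\omega_{2h}\in\bN$ with sum $2W$, is there a set of exactly $h$ indices on which their sum is $W$? This is NP-hard, because it contains \textsc{Partition} \cite{GJ} after padding with zeros. Put
\[
  H=h+4W,\qquad C=2H+1+2W,\qquad N=eC,\qquad s_t=e(H+\omega_t).
\]
Let $r=6h$. The vectors $a$ and $b$ are the decreasing arrangements of $2h$ clusters of three entries each. Cluster $t$ consists of
\begin{align*}
  (\alpha_1,\alpha_2,\alpha_3)&=(4Nt+s_t,\ 4Nt,\ 4Nt-s_t)&&\text{in } a,\\
  (\beta_1,\beta_2,\beta_3)&=(4Nt+N+s_t+1,\ 4Nt+N,\ 4Nt+N-s_t-1)&&\text{in } b.
\end{align*}
Since $s_t+1\le N$, these six numbers lie in $[4Nt-N,\,4Nt+2N]$. The ranges of different clusters are disjoint. Define
\begin{align*}
  X&=(2H+1+2W,\ 2H+1,\dots,2H+1)\in\bN^{h},\\
  Y&=(H+h+2W,\ H,\dots,H)\in\bN^{2h}.
\end{align*}
Let $\mu_p=\sigma$ be the decreasing arrangement of $C(1,\dots,1)+(X,Y,-Y,-X)$, which is nonnegative. Then $\cD(\mu)=\{ev:v\prec\sigma\}$. To obtain an instance of Theorem~\ref{thm.main}, take $g=b_1$, $k_i=g-b_i$, $\ell=a$, and $m=n=r+1$, with $\eta$ and $\varepsilon$ determined by (a). We show that $(a,b,\mu)$ is realizable if and only if the required set of indices exists.

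\smallskip\noindent
\emph{A set of indices gives a realization.} For $t$ in the set, use the intervals $[\alpha_3,\beta_1]$, $[\alpha_1,\beta_2]$, $[\alpha_2,\beta_3]$. For the other $t$, use $[\alpha_2,\beta_1]$, $[\alpha_3,\beta_2]$, $[\alpha_1,\beta_3]$. In both cases the third interval is nested in the first. Transfer $e-1$ units from the third to the first. This produces $d=ev$, where the entries of $v-C(1,\dots,1)$ on cluster $t$ are
\[
  (2H+2\omega_t+1,\ -H-\omega_t,\ -H-\omega_t-1)
  \quad\text{or}\quad
  (H+\omega_t+1,\ H+\omega_t,\ -2H-2\omega_t-1),
\]
respectively. The $h$ first entries of the first kind of cluster are each at least $2H+1$, and have the same sum as $X$. They are therefore majorized by $X$. The $2h$ first and second entries of the second kind are each at least $H$, and have the same sum as $Y$, so they are majorized by $Y$. In the same way, the remaining two groups are majorized by $-Y$ and $-X$. Hence $v\prec\sigma$.

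\smallskip\noindent
\emph{A realization gives a set of indices.} Suppose that a pairing and a transfer produce $d=ev$ with $v\prec\sigma$. By Remark~\ref{rem.nonneg}, the pairing respects the clusters, and no transfer passes between different clusters.

The interval $[\alpha_1,\beta_1]$ cannot occur. It would not be nested with any other interval in either direction, and its length $N+1$ is not divisible by $e$. The same argument excludes $[\alpha_3,\beta_3]$, of length $N-1$. The remaining three pairings of a cluster each contain $[\alpha_3,\beta_1]$ or $[\alpha_1,\beta_3]$. The first of these has length $N+2s_t+1$ and cannot lose. The second has length $N-2s_t-1$ and cannot gain. So every cluster is \emph{high} or \emph{low}, meaning that it has an entry with
\[
  v_i\ge C+2H+2\omega_t+1\qquad\text{or}\qquad v_i\le C-2H-2\omega_t-1,
\]
respectively.

Let $\theta=2H-2W$, which is the largest entry of $Y$. Apply the convex function $f(z)=\max(z-C-\theta,0)$ to $v\prec\sigma$. This gives
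\[
  \sum_{t\text{ high}}(2W+1+2\omega_t)\le\sum_if(v_i)\le\sum_if(\sigma_i)=h(2W+1)+2W .
\]
Thus at most $h$ clusters are high, and if exactly $h$ are high, then the sum of their $\omega_t$ is at most $W$. The function $\max(C-\theta-z,0)$ gives the same conclusions for the low clusters. There are $2h$ clusters, so exactly $h$ are high and the other $h$ are low. Both sums are at most $W$ and they add up to $2W$, so both equal $W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec.conclusion}

We have characterized, over every field, the spectral data and the four lists of minimal indices that can occur together in a polynomial or rational matrix. This completes the solution begun in \cite{BDMR}. Three facts lie behind the result:
\begin{itemize}
\item the field enters only through the diagonal degree vectors obtained by un-diagonalizing the Smith form;
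\item the minimal indices enter through pairings and transfers between nested intervals, which describe the degrees of all flags in a bundle;
\item a realization exists exactly when these two sets of vectors meet.
\end{itemize}

Two questions remain. The reduction in Theorem~\ref{thm.np} uses large degrees, and it does not decide whether the real problem can be solved in time polynomial in the rank and the grade. Also, Theorem~\ref{thm.main} imposes no symmetry. It would be natural to seek a version for symmetric or Hermitian matrix polynomials, in which the row space is determined by the column space.

\end{document}
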